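\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\GG{{\mathcal G}}
\def\OO{{\mathcal O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{case1}{Case 1}
\newtheorem*{case2}{Case 2}
\numberwithin{equation}{section}
\begin{document}
\title{Growth and zeros of meromorphic solutions of algebraic $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every transcendental meromorphic solution of an algebraic $q$-difference
equation with $0<|q|<1$ has regular growth, whatever the order and degree of the equation.
Its order of growth is given by one of the slopes of a concave polygon formed from dynamical
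degrees. If this slope is simple, we determine the asymptotics of the Nevanlinna characteristic
of every rational expression in the solution and its shifts, relative to that of the solution.
If the slope is also positive, then for almost every~$a$ the $a$-points of the solution are
asymptotically distributed along weighted geometric progressions.
\end{abstract}

\section{Introduction and main results}\label{intro}
Let $q\in\C$ with $0<|q|<1$ and let $P$ be a non-zero polynomial in $m+2$ variables.
We study the functions $f$, meromorphic in the plane, which satisfy the
\emph{algebraic $q$-difference equation}
\begin{equation}\label{eq}
P\bigl(z,f(z),f(qz),\dots,f(q^mz)\bigr)=0 .
\end{equation}
Such functions go back to Poincar\'e~\cite{Poi}, who constructed meromorphic solutions
of systems $F(z/q)=\Phi(F(z))$ with a rational map $\Phi$. By elimination, each component of $F$
satisfies an equation~\eqref{eq}.

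Two cases are well understood. For a linear equation, a transcendental entire solution satisfies
$\log M(r,f)\sim c(\log r)^2$, where $c$ comes from one of the slopes of the Newton-Puiseux
diagram~\cite{BIY,Ramis}. Bergweiler and Hayman~\cite{BH} proved that the zeros are
asymptotic to finitely many geometric progressions if the relevant edge of the diagram
has no marked point in its interior. Bergweiler~\cite{B} weakened this hypothesis
and refined the formula for the growth.

The second case is the first order equation $f(z/q)=R(z,f(z))$ with rational~$R$.
Here the order of growth is $(\log\deg_f R)/(-\log|q|)$. This was known to Valiron~\cite{Val}
for constant coefficients and is due to Gundersen, Heittokangas, Laine, Rieppo and
Yang~\cite{GHLRY} in general; for the value distribution in the case of constant coefficients
see Eremenko and Sodin~\cite{ES}. The formula for the order follows from the Valiron--Mohon'ko
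identity~\cite[Theorem~2.2.5]{Laine}
\begin{equation}\label{VM}
T\bigl(r,R(z,f)\bigr)=\deg_f R\cdot T(r,f)+O(\log r).
\end{equation}
There is no such identity for a rational function of $f(z)$ and $f(qz)$, because of the
cancellations that may occur. For nonlinear equations of higher order, the general results known
to us are upper and lower bounds for the growth for equations of special shape, as in~\cite{ZC},
and restrictions on equations with a solution of order zero, as in~\cite{BHKM,KW}.
We will determine the possible orders of growth for all equations~\eqref{eq}.

The role of the Newton-Puiseux diagram is taken by the following polygon. Let $f$ be a transcendental
meromorphic solution of~\eqref{eq} and put
\[
Q:=\frac1{|q|},\quad \F:=\C(z),\quad f_n(z):=f(q^{-n}z)\quad\text{and}\quad K:=\F(f_n\colon n\in\Z).
\]
The map $\sigma g(z):=g(z/q)$ is an automorphism of $K$ and of $\F$.
Let $d$ be the largest integer such that $f_0,\dots,f_{d-1}$ are algebraically independent over~$\F$.
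Then $1\leq d\leq m$, and $d$ is the least order of an equation~\eqref{eq} satisfied by~$f$.
A non-trivial relation between $f_0,\dots,f_d$ involves both $f_0$ and $f_d$. So with
\[
x_n:=(f_n,\dots,f_{n+d-1})
\]
the field $K$ is algebraic over $\F(x_n)$ for every $n\in\Z$.

Let $\Gamma_n\subset\PP^d\times\PP^d$ be the Zariski closure over $\F$ of the point $(x_0,x_n)$.
It has dimension~$d$. For $0\leq i\leq d$ we count the points of $\Gamma_n$ over the algebraic
closure $\overline\F$ which lie on $d-i$ general hyperplanes of the first factor and $i$
general hyperplanes of the second. This number, divided by its value for $i=0$,
is denoted by $\deg_i(n)$. The \emph{dynamical degrees} and their quotients are
\begin{equation}\label{deflambda}
\lambda_i:=\lim_{n\to\infty}\deg_i(n)^{1/n}\quad(0\leq i\leq d)
\qquad\text{and}\qquad
\mu_i:=\frac{\lambda_i}{\lambda_{i-1}}\quad(1\leq i\leq d).
\end{equation}
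By Lemma~\ref{la-limit} below, the limits exist and $\mu_1\geq\dots\geq\mu_d>0$.
Thus the polygon through the points $(i,\log\lambda_i)$ is concave, with slopes $\log\mu_i$.

The polygon depends only on the algebraic relations between the $f_n$. Suppose for example that $d=m$
and that~\eqref{eq} expresses $f(z)$ as a rational function of the other arguments. Iterating the equation
gives $x_n=\Phi_n(x_0)$ with a rational self-map $\Phi_n$ of $\PP^m$ over~$\F$, and $\Gamma_n$ is the
graph of $\Phi_n$. So the polygon is determined by the equation alone. In this case $\deg_1(n)$
is the degree of $\Phi_n$, and $\log\lambda_1$ is the algebraic entropy of Bellon and Viallet~\cite{BV}.

We take the characteristic $T(r,f)$ in the Ahlfors--Shimizu form.

\begin{theorem}\label{growth}
Let $f$ be a transcendental meromorphic solution of~\eqref{eq}. Then there exists
$k\in\{1,\dots,d\}$ with $\mu_k\geq1$ such that
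\begin{equation}\label{order}
\lim_{r\to\infty}\frac{\log T(r,f)}{\log r}=\rho:=\frac{\log\mu_k}{-\log|q|}.
\end{equation}
Moreover, for every $\varepsilon>0$ there exists $C>1$ such that
\begin{equation}\label{polya}
\frac1C\,c^{\rho-\varepsilon}\leq\frac{T(cr,f)}{T(r,f)}\leq C\,c^{\rho+\varepsilon}
\quad\text{for all }c\geq1\text{ and }r\geq1.
\end{equation}
\end{theorem}

In particular, a meromorphic function whose lower order differs from its order satisfies no
equation~\eqref{eq}, for any~$q$. For $f(z/q)=R(z,f(z))$ we have $\mu_1=\deg_fR$ and recover
the formula quoted above. Theorem~\ref{growth} also restricts the set of orders that can occur.

\begin{corollary}\label{cor}
The orders of growth of those transcendental meromorphic solutions of a given equation~\eqref{eq}
for which $d=m$ form a finite set. There is a countable set, independent of $q$, $m$ and $P$,
which contains $|q|^{-\rho}$ whenever $\rho$ is the order of growth of a transcendental
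meromorphic solution of~\eqref{eq}.
\end{corollary}

We call $\mu_k$ \emph{simple} if $\mu_i\neq\mu_k$ for $i\neq k$. This means that the corresponding
edge of the polygon has none of the points $(i,\log\lambda_i)$ in its interior, so it is the analogue
of the hypothesis of Bergweiler and Hayman. It always holds for $d=1$. For $d\geq2$ it holds,
for instance, if $\lambda_2<\lambda_1$, and then $k=1$ in Theorem~\ref{growth}.
Under this hypothesis we obtain a substitute for~\eqref{VM} which applies to all rational functions
of $z$ and the shifts of~$f$.

\begin{theorem}\label{char}
Let $f$ and $k$ be as in Theorem~{\rm\ref{growth}} and suppose that $\mu_k$ is simple.
Then for every $g\in K$ the limit
\begin{equation}\label{defc}
c(g):=\lim_{r\to\infty}\frac{T(r,g)}{T(r,f)}
\end{equation}
exists and is finite. It is given by the intersection numbers in~\eqref{formula}, and thus depends only on $k$
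and on the algebraic relations between $g$ and the $f_n$. Moreover,
\begin{equation}\label{ratio}
T(r/|q|,f)\sim\mu_k\,T(r,f)\quad\text{as }r\to\infty.
\end{equation}
\end{theorem}

We turn to the zeros of $f-a$. A value $a\in\C\cup\{\infty\}$ is \emph{Valiron deficient} for a
non-constant meromorphic function $g$ unless $m(r,a,g)=o(T(r,g))$ as $r\to\infty$.
These values form a set of capacity zero~\cite[Chapter~X]{Nev}. All $a$-points are counted with
multiplicity, and $\delta_z$ denotes the unit mass at~$z$.

\begin{theorem}\label{zeros}
Let $f$ and $k$ be as in Theorem~{\rm\ref{growth}} and suppose that $\mu_k$ is simple and $\mu_k>1$.
Suppose that $a$ is not Valiron deficient for~$f$. Then the measures
\[
\nu_r:=\frac1{T(r,f)}\sum_{f(z)=a}\delta_{z/r},\quad r\geq 1,
\]
are uniformly bounded on compact subsets of $\C\setminus\{0\}$. Every weak limit $\nu$ of these
measures in $\C\setminus\{0\}$, as $r\to\infty$, is non-zero and is a superposition of
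weighted geometric progressions:
\begin{equation}\label{progr}
\nu=\int_{1\leq|A|<Q}\Bigl(\sum_{n\in\Z}\mu_k^n\,\delta_{Aq^{-n}}\Bigr)\,d\nu(A).
\end{equation}
Furthermore, if $g\in K$ is non-constant and $b$ is not Valiron deficient for $g$, then
\begin{equation}\label{equi}
\sum_{g(z)=b}\varphi\Bigl(\frac zr\Bigr)=c(g)\sum_{f(z)=a}\varphi\Bigl(\frac zr\Bigr)+o(T(r,f))
\end{equation}
as $r\to\infty$, for every continuous function $\varphi$ with compact support in $\C\setminus\{0\}$.
\end{theorem}

Section~\ref{order2} deals with equations of order two. If such an equation is birational, then all
solutions of positive order have the same order, and Theorems~\ref{char} and~\ref{zeros} apply to
them without further hypothesis. We also show by examples that $k$ need not be $1$, and that
both theorems may fail if $\mu_k$ is not simple.

Our results complement those for linear equations but do not contain them: if $\mu_k=1$,
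they do not determine the growth on the scale of powers of $\log r$.
We also do not claim that the limit $\nu$ in Theorem~\ref{zeros} is unique.

The methods come from algebraic dynamics. Dynamical degrees were constructed for rational maps
in~\cite{DS,Dang}, for correspondences in~\cite{Truong}, and for rational maps twisted by a field automorphism
in~\cite{AX}. We have to deal with twisted correspondences and therefore prove what we need.
The key to Theorem~\ref{growth} is that a certain combination of three divisors is big.
For rational self-maps, statements of this kind are due to Xie~\cite{Xie}, and Lemma~\ref{la-mixed}
follows his approach by mixed degrees. The arithmetic counterpart of~\eqref{order},
for the heights along a generic orbit of a rational map, is due to Matsuzawa~\cite{Mat};
see also Song, Xie and Yang~\cite{SXY}. Theorems~\ref{char} and~\ref{zeros} rest on a two-sided
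comparison of divisors at a simple slope (Lemma~\ref{la-simple}). For the first slope of a rational map
this is related to the spectral gap theorems of Boucksom, Favre and Jonsson~\cite{BFJ} and Dang and
Favre~\cite{DF}. The way Siu's inequality is used in its proof is modelled on Yuan's proof of
equidistribution~\cite{Yuan}.

\section{Proof of Theorem~\ref{growth}}\label{proof-growth}
By a \emph{model} we mean an irreducible projective variety $X$ over $\F$ whose function field $\F(X)$
is identified with a subfield of $K$ containing $\F(x_0)$. Models have dimension $d$, and any two are
dominated by a third. A meromorphic function which is algebraic over $\F$ is rational.
Hence $\F$ is algebraically closed in $K$, and models remain irreducible over $\overline\F$.
Note that $\overline\F$ is isomorphic to $\C$ as a field.

A \emph{tuple} is a non-zero vector $u=(u_0,\dots,u_N)$ with entries in $K$. On a suitable model~$X$ the
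subsheaf
\[
L(u):=u_0\OO_X+\dots+u_N\OO_X
\]
of $\F(X)$ is invertible. It is then the pull-back of $\OO(1)$ under the morphism
$(u_0:\dots:u_N)\colon X\to\PP^N$. Only finitely many tuples will occur at a time, and we
work on a model which is suitable for all of them. Tensor products are written additively.
By a \emph{nef class} we mean a linear combination of sheaves $L(u)$ with non-negative real coefficients.
We put
\[
L_n:=L(1,x_n)\quad\text{for }n\in\Z .
\]
Since $K$ is algebraic over $\F(x_n)$, the $L_n$ are big.

We denote by $(A_1\cdots A_d)$ the intersection number of $A_1,\dots,A_d$ on $X$, divided by
$[\F(X):\F(x_0)]$. By the projection formula this does not depend on $X$. It is non-negative for nef classes,
and positive for classes which are nef and big. Taking $X=\Gamma_n$ we see that
\[
(L_0^d)=1\quad\text{and}\quad\deg_i(n)=(L_n^i\cdot L_0^{d-i}).
\]

Let $X$ be a model whose function field $K'$ contains the entries of $x_{-1}$. Applying $\sigma$ to the coefficients of
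the equations of $X$ we obtain a model with function field $\sigma(K')$. This operation takes $L_n$ to
$L_{n+1}$ and preserves the usual intersection numbers. As $[\sigma(K'):\F(x_0)]=[K':\F(x_{-1})]$, we find that
\begin{equation}\label{shift}
(L_{n_1+1}\cdots L_{n_d+1})=\tau\,(L_{n_1}\cdots L_{n_d}),
\quad\text{where}\quad
\tau:=\frac{[K':\F(x_0)]}{[K':\F(x_{-1})]}.
\end{equation}
The number $\tau$ does not depend on $K'$.

We use the inequalities of Siu and of Khovanskii and Teissier;
see~\cite[Theorem~2.2.15 and Example~1.6.4]{Laz}.

\begin{lemma}\label{la-siu}
Let $A$ and $B$ be nef $\Q$-divisors on an irreducible complex projective variety of dimension $e\geq1$.
\begin{enumerate}
\item[{\rm(a)}] If $(A^e)>e\,(A^{e-1}\cdot B)$, then $A-B$ is big.
\item[{\rm(b)}] $(A^i\cdot B^{e-i})^2\geq(A^{i-1}\cdot B^{e-i+1})(A^{i+1}\cdot B^{e-i-1})$ for $0<i<e$.
\end{enumerate}
\end{lemma}

Both statements extend to our nef classes with real coefficients. For~(b) this follows by continuity.
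For~(a) we slightly decrease the coefficients of $A$ and increase those of $B$ to make them rational,
and use that the sum of a big and a nef class is big.

The following consequence of Siu's inequality is known (cf.~\cite{Dang}). We include the short proof.

\begin{lemma}\label{la-rev}
Let $0\leq i\leq d$ and let $A_1,\dots,A_i$, $B$ and $E_1,\dots,E_{d-i}$ be nef classes.
With $E:=E_1\cdots E_{d-i}$ we have
\[
(B^d)\,(A_1\cdots A_i\cdot E)\leq d!\,(A_1\cdots A_i\cdot B^{d-i})\,(B^i\cdot E).
\]
\end{lemma}
\begin{proof}
By continuity and homogeneity it suffices to prove this for very ample divisors on a model over
$\overline\F$. Put $p_j:=(A_1\cdots A_j\cdot B^{d-j})$ for $0\leq j\leq i$. Let $1\leq j\leq i$.
By Bertini's theorem, general members of $|A_1|,\dots,|A_{j-1}|$ intersect in an irreducible variety $Y$
of dimension $e=d-j+1$. If $t>ep_j/p_{j-1}$ is rational, then the restriction of $tB-A_j$ to $Y$ is big by
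Lemma~\ref{la-siu}\,(a). Its intersection number with $B^{i-j}\cdot E$ is therefore non-negative. Hence
\[
(A_1\cdots A_j\cdot B^{i-j}\cdot E)\leq(d-j+1)\frac{p_j}{p_{j-1}}\,(A_1\cdots A_{j-1}\cdot B^{i-j+1}\cdot E).
\]
Combining these inequalities for $j=1,\dots,i$ we obtain the conclusion.
\end{proof}

\begin{lemma}\label{la-limit}
The limits in~\eqref{deflambda} exist, $\lambda_d=\tau$, and $\mu_1\geq\dots\geq\mu_d>0$.
\end{lemma}
\begin{proof}
Lemma~\ref{la-rev} with $B=L_l$ and~\eqref{shift} give
\[
\deg_i(n+l)\leq d!\,\frac{(L_{n+l}^i\cdot L_l^{d-i})}{(L_l^d)}\,(L_l^i\cdot L_0^{d-i})=d!\,\deg_i(n)\deg_i(l).
\]
So the sequence $d!\deg_i(n)$ is submultiplicative and the limits exist.
By Lemma~\ref{la-siu}\,(b), $\log\deg_i(n)$ is concave in $i$. Since $\deg_0(n)=1$ and $\deg_d(n)=\tau^n$,
we have $\lambda_i\geq\tau^{i/d}>0$, and $\log\lambda_i$ is concave in~$i$.
\end{proof}

For $t>0$ and $n\in\N$ we consider the nef and big class
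\begin{equation}\label{defM}
M_n:=t^{-n}L_n+t^nL_{-n}.
\end{equation}
Put $\gamma_i:=|\log(\mu_i/t)|$, and let $\beta_j$ be the sum of the $j$ smallest of the numbers
$\gamma_1,\dots,\gamma_d$.

\begin{lemma}\label{la-mixed}
Let $1\leq j\leq d$ and let $E_1,\dots,E_j$ be nef classes. Then
\[
(M_n^{d-j}\cdot E_1\cdots E_j)\leq e^{-\beta_jn+o(n)}\,(M_n^d)\quad\text{as }n\to\infty.
\]
\end{lemma}
\begin{proof}
Let $\gamma:=\gamma_1+\dots+\gamma_d$. For $0\leq p\leq d$ we deduce from~\eqref{shift} that
\[
(M_n^d)\geq t^{(d-2p)n}(L_n^p\cdot L_{-n}^{d-p})=t^{(d-2p)n}\,\frac{\deg_p(2n)}{\tau^n}
=e^{o(n)}\prod_{i\leq p}\Bigl(\frac{\mu_i}t\Bigr)^n\prod_{i>p}\Bigl(\frac t{\mu_i}\Bigr)^n .
\]
Choosing for $p$ the number of indices $i$ with $\mu_i>t$ we obtain
\begin{equation}\label{lower}
(M_n^d)\geq e^{\gamma n+o(n)}.
\end{equation}

Now let $E:=E_1\cdots E_j$ and let $p,l\geq0$ with $p+j+l=d$. Two applications of Lemma~\ref{la-rev}
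with $B=L_0$ show that
\begin{align*}
(L_n^p\cdot E\cdot L_{-n}^l)
&\leq d!\,\deg_p(n)\,(L_0^p\cdot E\cdot L_{-n}^l)\\
&\leq(d!)^2\deg_p(n)\,(L_0^{d-l}\cdot L_{-n}^l)\,(L_0^{d-j}\cdot E).
\end{align*}
By~\eqref{shift} we have $(L_0^{d-l}\cdot L_{-n}^l)=\tau^{-n}\deg_{p+j}(n)$. Therefore
\[
t^{(l-p)n}(L_n^p\cdot E\cdot L_{-n}^l)
\leq e^{o(n)}\prod_{i\leq p}\Bigl(\frac{\mu_i}t\Bigr)^n\prod_{i>p+j}\Bigl(\frac t{\mu_i}\Bigr)^n
\leq e^{(\gamma-\beta_j)n+o(n)},
\]
since $j$ of the indices are missing from the products. Expanding $M_n^{d-j}$ and using~\eqref{lower}
completes the proof.
\end{proof}

Next we pass from divisors to characteristic functions. For Theorem~\ref{zeros} we will need
these with a general weight. Let $\GG$ be the set of continuous subharmonic functions
$G\colon\C\setminus\{0\}\to[0,\infty)$ such that $G(z)=0$ for large $|z|$ and $G(z)+\log|z|$ is constant
near~$0$. An example is $G_0(z):=\log^+(1/|z|)$.

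We write a tuple $u$ as $u=h_u\tilde u$, where $h_u$ is meromorphic and the entries of $\tilde u$ are entire
functions without common zeros. Let $\omega_u:=(2\pi)^{-1}\Delta\log\|\tilde u\|$, with the Euclidean norm.
This is a non-negative measure which does not depend on the choice of $h_u$. For $G\in\GG$ we define
\[
T_G(r,u):=\int_\C G\Bigl(\frac zr\Bigr)\,d\omega_u(z)\geq0
\quad\text{and}\quad T(r,u):=T_{G_0}(r,u).
\]
For $u=(1,g)$ we write $\omega_g$ and $T_G(r,g)$. Then $T(r,u)$ is the Cartan characteristic of $u$ and $T(r,g)$
is the Ahlfors--Shimizu characteristic of~$g$. Every $G\in\GG$ satisfies $G(z)\leq C_GG_0(z/C_G)$ with some
$C_G\geq1$, so that
\begin{equation}\label{TG}
T_G(r,u)\leq C_GT(C_Gr,u).
\end{equation}

For $G\in\GG$ we have $\Delta G=2\pi(\kappa-\delta_0)$, where $\kappa$ is a probability measure with compact
support in $\C\setminus\{0\}$. Let $V$ be the difference of a smooth function and $\log|H|$, where $H$ is entire and
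$H(0)\neq0$. Then Green's formula gives
\begin{equation}\label{jensen}
\frac1{2\pi}\int_\C G\Bigl(\frac zr\Bigr)\,\Delta V(z)=\int_\C V(rz)\,d\kappa(z)-V(0).
\end{equation}
For $G=G_0$ this is Jensen's formula.

\begin{lemma}\label{la-nev}
Let $u^1,\dots,u^s$ be tuples and $c_1,\dots,c_s\in\R$. If $\sum_jc_jL(u^j)$ is big and $G\in\GG$, then
\[
\sum_{j=1}^sc_jT_G(r,u^j)\geq-O(\log r)\quad\text{as }r\to\infty.
\]
\end{lemma}
\begin{proof}
The big cone is open and $T_G\geq0$. So we may decrease the $c_j$ slightly and assume that they are rational.
After multiplication by a positive integer, they are integers and $\sum_jc_jL(u^j)$ has a non-zero section
on the model $X$. Both $L(\cdot)$ and $T_G(r,\cdot)$ are additive with respect to the tensor product of tuples.
Collecting the positive and the negative terms, we thus have two tuples $u$ and $w$ and a function
$h\in K\setminus\{0\}$ with $hL(w)\subset L(u)$, and we have to show that
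\begin{equation}\label{wu}
T_G(r,w)\leq T_G(r,u)+O(\log r).
\end{equation}

Let $u=(u_0,\dots,u_N)$ and $u_j\neq0$. Let $X_j\subset X$ be the preimage of the $j$-th affine chart of $\PP^N$.
On $X_j$ the sheaf $L(u)$ is generated by $u_j$, so the functions $hw_i/u_j$ are regular on~$X_j$.
Since $X_j$ is proper over this chart, they are integral over $\F[u_0/u_j,\dots,u_N/u_j]$.
We choose monic equations for them, for all $i$ and $j$, and let $v$ be the tuple consisting of $1$ and of all
elements of $\F$ which occur as coefficients in these equations.

We use these equations at a given point, first with an index $j$ for which $u_j$ has the least order there.
This shows that the least order of the $hw_i$ is at least the sum of the least orders of the entries of $v$ and of~$u$.
Thus $hh_w/(h_vh_u)$ is entire. We write it as $z^lH(z)$, with $l\geq0$ and $H(0)\neq0$.
Using instead an index $j$ for which $|u_j(z)|$ is maximal, we find that
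$|h|\,\|w\|\leq C\,\|v\|\,\|u\|$ outside a discrete set, with a constant $C$. Hence
\[
V:=\log\frac{C\,\|\tilde v\|\,\|\tilde u\|}{|H|\,\|\tilde w\|}\geq l\log|z|\geq0\quad\text{for }|z|\geq1 .
\]
We apply~\eqref{jensen} to $V$. Since $G\geq0$, the zeros of $H$ give a non-positive contribution to the left
side. For large $r$ we thus obtain
\[
T_G(r,v)+T_G(r,u)-T_G(r,w)\geq-V(0).
\]
The entries of $v$ are rational functions. So $T_G(r,v)=O(\log r)$ by~\eqref{TG}, and~\eqref{wu} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Put $S(r):=T(r,(1,x_0))$. This function is positive and increasing, and
\begin{equation}\label{Sn}
T(r,(1,x_n))=S(Q^nr)\quad\text{for }n\in\Z .
\end{equation}
Since $T(r,f_n)=T(Q^nr,f)$, the standard estimates for the Cartan characteristic give
\begin{equation}\label{ST}
T(Q^{d-1}r,f)-O(1)\leq S(r)\leq d\,T(Q^{d-1}r,f)+O(1).
\end{equation}
As $f$ is transcendental, $\log r=o(S(r))$.

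Let $\rho_*$ be the supremum of all $s\in\R$ for which
\[
\frac{S(cr)}{c^sS(r)}
\]
has a positive lower bound for $c\geq1$ and $r\geq1$. Let $\rho^*$ be the infimum of all $s$ for which it has
an upper bound. Clearly $0\leq\rho_*\leq\rho^*$. Since $L_0$ is big, so is $CL_0-L_1$ for large $C$.
Lemma~\ref{la-nev} now implies that $S(Qr)=O(S(r))$. Thus $\rho^*<\infty$.

Let $s\in\R$ be such that $t:=Q^s$ is different from all $\mu_i$. We claim that $s\notin[\rho_*,\rho^*]$.
For this $t$ we have $\beta_1>0$. By Lemma~\ref{la-mixed} we can fix $n\geq1$ such that
$(M_n^d)>4d\,(M_n^{d-1}\cdot L_0)$. By Lemma~\ref{la-siu}\,(a), the class
\[
t^{-n}L_n+t^nL_{-n}-4L_0
\]
is big. Lemma~\ref{la-nev} and~\eqref{Sn} yield $r_0\geq1$ such that
\[
t^{-n}S(Q^nr)+t^nS(Q^{-n}r)\geq3S(r)\quad\text{for }r\geq r_0 .
\]
The positive numbers $y_j:=t^{-nj}S(Q^{nj}r_0)$ thus satisfy
\[
y_{j+1}+y_{j-1}\geq3y_j\quad\text{for }j\geq0 .
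\]
Put $\eta:=(\log2)/(n\log Q)$. If $y_j\geq y_{j-1}$ for some $j\geq0$, then $y_{j+1}\geq2y_j$, and by induction
this holds for all larger $j$ as well. Since $S$ is increasing, it follows that $\rho_*\geq s+\eta$.
Otherwise $y_{j+1}<y_j$ and hence $y_{j-1}\geq2y_j$ for all $j\geq0$. In this case $\rho^*\leq s-\eta$.
This proves the claim.

So the non-empty interval $[\rho_*,\rho^*]$ is contained in the finite set of the numbers $\log\mu_i/\log Q$.
Hence $\rho_*=\rho^*=\log\mu_k/\log Q=\rho$ for some $k$, and $\mu_k\geq1$ because $\rho_*\geq0$.
This means that for every $\varepsilon>0$ there exists $C>1$ such that
\begin{equation}\label{polyaS}
\frac1C\,c^{\rho-\varepsilon}\leq\frac{S(cr)}{S(r)}\leq C\,c^{\rho+\varepsilon}
\quad\text{for }c\geq1\text{ and }r\geq1.
\end{equation}
Together with~\eqref{ST} this shows that
\begin{equation}\label{comparable}
S(r)\asymp T(r,f)\quad\text{for }r\geq1,
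\end{equation}
where $\asymp$ means that the quotient lies between two positive constants.
Now~\eqref{polya} follows, and the case $r=1$ of~\eqref{polya} gives~\eqref{order}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Extend $\sigma$ from $\F$ to the polynomial ring $\F[Y_0,Y_1,\dots]$ by $\sigma Y_n=Y_{n+1}$.
The ideal $I(f)$ of all relations between $f_0,f_1,\dots$ determines the polygon.
It is a prime ideal $I$ which satisfies $\sigma^{-1}(I)=I$ and contains $P(q^{-m}z,Y_m,\dots,Y_0)$.
By the Ritt--Raudenbush theorem~\cite[Chapter~3]{Cohn} there are finitely many ideals $I_1,\dots,I_s$ with
these properties such that every ideal with these properties contains one of them.
Modulo $I_j$, some $Y_e$ with $e\leq m$ is algebraic over $\F(Y_0,\dots,Y_{e-1})$. Applying powers of $\sigma$
we see that the quotient ring by $I_j$ has transcendence degree at most $m$ over~$\F$.
If $d=m$ and $I_j\subset I(f)$, this forces $I_j=I(f)$. So only finitely many polygons occur, and the first
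statement follows from Theorem~\ref{growth}.

For the second statement, let $p_n$ be the minimal polynomial of $f_n$ over $\F(f_0,\dots,f_{n-1})$, for $n\geq d$.
Then $p_{n+1}$ divides $\sigma p_n$. So the degrees are eventually constant, and there exists $N$ with
$p_{n+1}=\sigma p_n$ for $n\geq N$. Thus $I(f)$ is determined by $N$, by $q$ and by finitely many polynomials
over $\C$ which generate the relations between $z,f_0,\dots,f_N$. If the data of two solutions are
conjugate under a field automorphism of $\C$, then so are their varieties $\Gamma_n$ for $n\geq0$, and the polygons coincide.
Finite sequences of complex numbers fall into countably many conjugacy classes, because the class of a sequence
is determined by its ideal of relations over~$\Q$. Hence there are only countably many polygons.
\end{proof}

\section{Proof of Theorem~\ref{char}}\label{proof-char}
In this section and the next one we assume that $\mu_k$ is simple, and we take $t=\mu_k=Q^\rho$ in~\eqref{defM}.
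Then exactly one of the $\gamma_i$ vanishes. So there exists $\beta>0$ such that
\begin{equation}\label{beta}
\beta_j\geq(j-1)\beta\quad\text{for }1\leq j\leq d.
\end{equation}
Lemma~\ref{la-mixed} now gives no decay for $j=1$, but it does for $j\geq2$. The idea is to apply
Siu's inequality in such a way that the terms with $j=1$ cancel. This shows that every nef class is a multiple
of $L_0$, up to an exponentially small multiple of~$M_n$.

\begin{lemma}\label{la-simple}
Let $A$ be a nef class and put
\begin{equation}\label{cn}
c_n:=\frac{(M_n^{d-1}\cdot A)}{(M_n^{d-1}\cdot L_0)}.
\end{equation}
Then the two classes $e^{-\beta n/3}M_n\pm(A-c_nL_0)$ are big for all large $n$.
\end{lemma}
\begin{proof}
There exists $C$ such that $CL_0-A$ is big. Thus $0\leq c_n\leq C$ for all $n$.
Put $W:=e^{-\beta n/3}M_n$ and let $(B,B')$ be one of the pairs $(A,c_nL_0)$ and $(c_nL_0,A)$.
We have to show that $(W+B)-B'$ is big. By~\eqref{cn} we have $(W^{d-1}\cdot B)=(W^{d-1}\cdot B')$.
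Since $((W+B)^d)\geq(W^d)+d\,(W^{d-1}\cdot B)$, it follows that
\begin{multline}\label{expand}
((W+B)^d)-d\,((W+B)^{d-1}\cdot B')\\
\geq(W^d)-d\sum_{j=2}^d\binom{d-1}{j-1}(W^{d-j}\cdot B^{j-1}\cdot B').
\end{multline}
As the $c_n$ are bounded, Lemma~\ref{la-mixed} and~\eqref{beta} yield for $2\leq j\leq d$ that
\[
\frac{(W^{d-j}\cdot B^{j-1}\cdot B')}{(W^d)}\leq e^{j\beta n/3}e^{-(j-1)\beta n+o(n)}\leq e^{-\beta n/3+o(n)}.
\]
So the right side of~\eqref{expand} is positive for large $n$, and Lemma~\ref{la-siu}\,(a) applies.
\end{proof}

\begin{lemma}\label{la-weight}
Let $g\in K$. Then the limit
\begin{equation}\label{formula}
c(g):=\lim_{n\to\infty}\frac{(M_n^{d-1}\cdot L(1,g))}{(M_n^{d-1}\cdot L(1,f))}
\end{equation}
exists and is finite, and for every $G\in\GG$ we have
\begin{equation}\label{weighted}
T_G(r,g)=c(g)\,T_G(r,f)+o(T(r,f))\quad\text{as }r\to\infty.
\end{equation}
\end{lemma}
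\begin{proof}
Let $c_n$ be given by~\eqref{cn} with $A=L(1,g)$, and put $S_G(r):=T_G(r,(1,x_0))$.
We use~\eqref{polyaS} with $\varepsilon$ defined by $Q^\varepsilon=e^{\beta/6}$.
In view of~\eqref{TG} and~\eqref{Sn} this gives a constant $C$, depending on $G$ but not on $n$, such that
\[
t^{-n}T_G(r,(1,x_n))+t^nT_G(r,(1,x_{-n}))\leq Ce^{\beta n/6}S(r)\quad\text{for }r\geq Q^n .
\]
We fix a large $n$ and apply Lemma~\ref{la-nev} to the two big classes of Lemma~\ref{la-simple}.
Since $\log r=o(S(r))$, we obtain
\begin{equation}\label{limsup}
\limsup_{r\to\infty}\frac{|T_G(r,g)-c_nS_G(r)|}{S(r)}\leq Ce^{-\beta n/6}.
\end{equation}

Take first $G=G_0$, so that $S_G=S$. Then~\eqref{limsup} says that the upper and the lower limit of
$T(r,g)/S(r)$ both differ from $c_n$ by at most $Ce^{-\beta n/6}$. This holds for all large $n$.
Hence the two limits have a common finite value $c^*(g)$, and $c_n\to c^*(g)$.

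For general $G$ we have $S_G(r)=O(S(r))$ by~\eqref{TG} and~\eqref{polyaS}. Letting $n\to\infty$
in~\eqref{limsup} we therefore find that
\begin{equation}\label{cstar}
T_G(r,g)=c^*(g)S_G(r)+o(S(r)).
\end{equation}
All this applies also with $f$ in place of $g$, and $c^*(f)>0$ by~\eqref{comparable}. Thus the limit
in~\eqref{formula} exists and is equal to $c^*(g)/c^*(f)$. Now~\eqref{weighted} follows from~\eqref{cstar}
and~\eqref{comparable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
The case $G=G_0$ of Lemma~\ref{la-weight} shows that the limit~\eqref{defc} exists and is given
by~\eqref{formula}. For $g=f_1$ we obtain $T(Qr,f)/T(r,f)\to c(f_1)$. This implies that
$T(Q^n,f)^{1/n}\to c(f_1)$, and so $c(f_1)=Q^\rho=\mu_k$ by~\eqref{order}.
\end{proof}

\begin{remark}
If $d=1$ and $g=R(z,f)$, then the quotient in~\eqref{formula} is $\deg_fR$, in agreement with~\eqref{VM}.
For $d\geq2$ the number $c(g)$ may be irrational, as $c(f_1)=\mu_k$ is in the first example at the end of Section~\ref{order2}.
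\end{remark}

\section{Proof of Theorem~\ref{zeros}}\label{proof-zeros}
The differences of weights in $\GG$ span all smooth test functions. This is why
Lemma~\ref{la-weight} contains information about the position of the $a$-points and not only about their number.

\begin{lemma}\label{la-local}
Let $g\in K$ and let $\varphi$ be a smooth real function with compact support in $\C\setminus\{0\}$. Then
\[
\int_\C\varphi\Bigl(\frac zr\Bigr)\,d\omega_g(z)=c(g)\int_\C\varphi\Bigl(\frac zr\Bigr)\,d\omega_f(z)+o(T(r,f))
\quad\text{as }r\to\infty.
\]
\end{lemma}
\begin{proof}
Choose a smooth function $\psi\geq0$ with compact support in $(0,\infty)$ and integral $1$ such that $\psi(|z|)>0$
for all $z$ in the support of $\varphi$. Then
\[
G(z):=\int_0^\infty\log^+\frac s{|z|}\;\psi(s)\,ds
\]
belongs to $\GG$. Both $G(z)$ and $\Delta G(z)=\psi(|z|)/|z|$ are positive on the support of~$\varphi$.
Hence $G+\varepsilon\varphi\in\GG$ for some $\varepsilon>0$. We apply~\eqref{weighted} to $G+\varepsilon\varphi$
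and to $G$ and take the difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
By Theorem~\ref{char} and~\eqref{polya} we have $T(Cr,g)=O(T(r,f))$ for each $C\geq1$. In particular,
\begin{equation}\label{count}
n(Cr,b,g)\leq N(eCr,b,g)=O(T(r,f)).
\end{equation}
For $g=f$ and $b=a$ this shows that the $\nu_r$ are uniformly bounded on compact sets.

In the proof of~\eqref{equi} we may assume, by~\eqref{count} and uniform approximation, that $\varphi$
is real and smooth. Let its support be contained in $\{z\colon 1/C\leq|z|\leq C\}$.
With the chordal metric $\chi\leq1$ we have
\[
\frac1{2\pi}\Delta\log\chi(g,b)=\sum_{g(z)=b}\delta_z-\omega_g .
\]
Since $b$ is not Valiron deficient for $g$, this implies that
\begin{align*}
\Bigl|\sum_{g(z)=b}\varphi\Bigl(\frac zr\Bigr)-\int_\C\varphi\Bigl(\frac zr\Bigr)\,d\omega_g(z)\Bigr|
&\leq\frac1{2\pi}\int_\C|\Delta\varphi(z)|\log\frac1{\chi(g(rz),b)}\,dx\,dy\\
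&=O\Bigl(1+\sup_{r/C\leq s\leq Cr}m(s,b,g)\Bigr)=o(T(r,f)).
\end{align*}
The same estimate holds for $f$ and $a$. Now~\eqref{equi} follows from Lemma~\ref{la-local}.

We apply~\eqref{equi} with $g=f_1$ and $b=a$. This is possible because $f_1$ and $f$ have the same Valiron deficient
values. The $a$-points of $f_1$ are the points $qz$ with $f(z)=a$, and $c(f_1)=\mu_k$. So every weak limit $\nu$
satisfies
\[
\int\varphi(qz)\,d\nu(z)=\mu_k\int\varphi(z)\,d\nu(z)
\]
for all $\varphi$. This means that $\nu(q^{-1}E)=\mu_k\nu(E)$ for all Borel sets $E\subset\C\setminus\{0\}$, which is
equivalent to~\eqref{progr}.

It remains to show that $\nu\neq0$. We have $N(r,a,f)\sim T(r,f)$ and $\rho>0$. By~\eqref{polya} there is
thus a constant $c>1$ such that
\[
n(r,a,f)\log c\geq N(r,a,f)-N(r/c,a,f)\geq\frac12T(r,f)
\]
for large $r$. Together with~\eqref{count} this gives $n(r,a,f)\asymp T(r,f)$ for large $r$.
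Using~\eqref{polya} again, we find $C>1$ such that $n(Cr,a,f)-n(r,a,f)\geq T(r,f)$ for large~$r$.
So the compact annulus $\{z\colon1\leq|z|\leq C\}$ has measure at least $1$ for these $\nu_r$, and hence for~$\nu$.
\end{proof}

\begin{remark}
Theorems~\ref{growth}, \ref{char} and~\ref{zeros} also hold for equations with slowly growing transcendental
coefficients. We may replace $\C(z)$ by any field $\F\supset\C$ of meromorphic functions which satisfies
$\sigma(\F)=\F$, is algebraically closed in the field of all meromorphic functions, and consists of functions $v$
with $T(r,v)=o(T(r,f))$ as $r\to\infty$. The error term in Lemma~\ref{la-nev} is then $o(T(r,f))$,
which is all that was used.
\end{remark}

\section{Equations of order two}\label{order2}
Let $m=2$. We first assume that $P$ is irreducible and has degree one with respect to each of $f(z)$ and $f(q^2z)$.
The equation then defines a birational map $(f_0,f_1)\mapsto(f_1,f_2)$ of the plane over~$\F$. Let $\log\lambda$ be
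its algebraic entropy, and let $f$ be a transcendental meromorphic solution. There are two cases.

\begin{case1}
Let $d=2$. Then $\lambda_1=\lambda$ and $\lambda_2=1$, so that $\mu_1=\lambda$ and $\mu_2=1/\lambda$.
By Theorem~\ref{growth}, the order and the lower order of $f$ are equal to
\begin{equation}\label{entropy}
\frac{\log\lambda}{-\log|q|}.
\end{equation}
If this is positive, then $k=1$ and $\mu_1$ is simple.
\end{case1}

\begin{case2}
Let $d=1$. Write the equation as $A(f_0,f_1)f_2+B(f_0,f_1)=0$, with coprime polynomials $A$ and $B$ over~$\F$.
Their common zeros are algebraic over $\F$, and $f_0$ is not. So $A(f_0,f_1)\neq0$ and $f_2\in\F(f_0,f_1)$.
In the same way $f_0\in\F(f_1,f_2)$. Hence $K=\F(f_0,f_1)$, and we may take $K'=K$ in~\eqref{shift}.
As $\sigma$ is an automorphism of $K$, this gives $\mu_1=\tau=1$. Thus $f$ has order zero.
\end{case2}

We conclude that all solutions of positive order have the order~\eqref{entropy} and satisfy the conclusions of
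Theorems~\ref{char} and~\ref{zeros}. As an illustration, consider
\begin{equation}\label{sum}
f(z/q)+f(qz)=R(z,f(z)),
\end{equation}
where $R$ is rational and $N:=\deg_fR\geq3$. From~\eqref{VM} one obtains
\[
|T(Qr,f)-N\,T(r,f)|\leq T(r/Q,f)+O(\log r).
\]
This shows that transcendental solutions have positive order, but it leaves a whole interval of possible growth rates.
By the above, every transcendental meromorphic solution of~\eqref{sum} satisfies $T(Qr,f)\sim\lambda\,T(r,f)$.

We end with three equations which are not birational. For the first two we use that the numbers $\mu_i$ of a
dominant monomial map are the moduli of the eigenvalues of its matrix of exponents~\cite{FW,Lin}.

First, if $1/q=3\pm\sqrt2$, then $f(z)=e^z$ satisfies
\[
f(z)f(q^2z)^7=f(qz)^6 .
\]
As $q$ is irrational, we have $d=2$. For both signs, $\mu_1=3+\sqrt2$ and $\mu_2=3-\sqrt2$. Since $f$ has order $1$,
we have $\mu_k=1/q$. So $k=1$ for the upper sign and $k=2$ for the lower one. In the same way, taking for $1/q$ the
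conjugates of a totally real algebraic integer of degree $m$, all greater than $1$, we see that every
$k\in\{1,\dots,m\}$ occurs in Theorem~\ref{growth}.

Second, if $1/q=2+i$, then $f(z)=e^z$ satisfies
\[
f(z)f(q^2z)^5=f(qz)^4 .
\]
Here $\mu_1=\mu_2=\sqrt5$. For $a\in\C\setminus\{0\}$ the measures $\nu_r$ tend to a positive multiple of the length
measure on the imaginary axis, which is not of the form~\eqref{progr}. Thus Theorem~\ref{zeros} does not hold
without the hypothesis that $\mu_k$ is simple.

Third, let $0<q\leq1/3$. The entire function
\[
f(z):=\prod_{j=0}^\infty\bigl(1-q^{2j}z\bigr)^{4^j}
\quad\text{satisfies}\quad
f(z)=(1-z)f(q^2z)^4 .
\]
We have $N(r,0,f)=\sum_j4^j\log^+(q^{2j}r)$, and hence
\[
N(Q^{2n},0,f)\sim\frac89\,4^n\log Q
\quad\text{and}\quad
N(Q^{2n+1},0,f)\sim\frac{20}9\,4^n\log Q
\]
as $n\to\infty$. Up to bounded terms, $T(r,f)$ lies between $N(r,0,f)$ and $\log M(r,f)$. For $r\leq Q^{2n+1}$ we have
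\[
\log M(r,f)-N(r,0,f)\leq\sum_{j=0}^\infty4^j\min\{1,q^{2j}r\}\leq C\,4^n,
\]
with a constant $C$ that does not depend on $q$. If $q$ is small and $n$ is large, the quotient $T(Qr,f)/T(r,f)$ is
therefore close to $5/2$ for $r=Q^{2n}$ and close to $8/5$ for $r=Q^{2n+1}$. So it has no limit, and
the hypothesis that $\mu_k$ is simple cannot be omitted from Theorem~\ref{char} either.

\end{document}
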